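\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem*{exa}{Example}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Div}{{\rm Div}}
\newcommand{\cl}{{\rm cl}}
\newcommand{\Kur}{K^{\rm ur}}
\newcommand{\tr}{\triangleright}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bs}{\mathbf{s}}

\begin{document}

\title{Line bundles on Hurwitz families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

All varieties in this work are defined over $\C$, and $G$ denotes a finite group. A branched cover of $\P^1$ is determined by its branch points and its monodromy, so it deforms uniquely when the branch points move. Hyperelliptic curves are the simplest example.

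The Franchetta problem asks which line bundles can be chosen algebraically on all the curves of a natural family. For the universal curve of genus $g\ge3$ there are only the powers of the canonical bundle (see \cite{AC}, \cite{Mes}, \cite{Sch}). Hain showed that, up to roots and torsion, nothing new appears after adding a level structure (\cite{Hai}), and Woolf treated linear systems (\cite{Woo}). Gorchinskiy and Viviani studied the problem for hyperelliptic and trigonal curves and formulated a conjecture for $n$-gonal curves (\cite{GV1}, \cite{GV2}). They used their results to restrict the modular map of a family having a rational section. The general question behind these works is the following: how far must one extend the base of a family of covers before a new point or a new line bundle appears?

In this paper we answer it for all unramified extensions at once, for a large class of covers. Let $B\subset\C^b$ be the space of $b$ distinct points $a_1,\dots,a_b$ of the affine line. A HURWITZ FAMILY is a family of $G$-covers $D\to\P^1\times S$, unramified outside $a_1,\dots,a_b,\infty$, whose base $S$ is an \emph{arbitrary} connected finite \'etale cover of $B$. Equivalently, we work over the maximal extension $\Kur$ of $K=\C(a_1,\dots,a_b)$ unramified over $B$. This field is very large: its Galois group is the profinite completion of the pure braid group, and every cover branched at the $a_i$ is defined over it, together with all the torsion points of its Jacobian.

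The points of $D$ lying over $a_1,\dots,a_b,\infty$ are defined over $\Kur$. We call them the MARKED POINTS. We say that a conjugacy class $c\subset G$ of elements of order $e$ is ABUNDANT if it is the local monodromy at $140\,e\,|c|^2$ or more of the points $a_i$. Nothing is assumed about the other branch points.

Our main result (theorem \ref{main}) concerns any irreducible representation $V$ of $G$ on which some abundant class has the eigenvalue $-1$. It says that the marked points span the $V$-isotypic part of the Mordell--Weil group of the Jacobian over $\Kur$, and that they satisfy no relations there.

Suppose for instance that $G$ is generated by abundant classes of involutions. Let $C$ be any intermediate cover, of genus $g$ and with $M$ marked points. Then every line bundle on $C$ over $\Kur$ has a positive power supported on the marked points, and
$$\Pic^0(C)(\Kur)\cong(\Q/\Z)^{2g}\oplus\Q^{M-b-1}$$
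(corollary \ref{structure}). This applies to symmetric, dihedral and Weyl groups and to all non-abelian simple groups. For the generic simply branched cover of degree $d$ with $m>70d^2(d-1)^2$ branch points, the rank is $m(d-2)$. We also determine the rational points: if $G=S_d$ and the transpositions are abundant, the only $\Kur$-points of the cover of degree $d$ are the marked ones (theorem \ref{points}).

Let us compare this with earlier work. Hain's theorem uses Johnson's description of the abelianized Torelli group, so it concerns covers on which the Torelli group acts trivially. The cohomology and the Picard groups of Hurwitz spaces have been much studied (see \cite{EVW}, \cite{LL}, \cite{Wen}). Homological stability, however, requires the number of branch points to be large with respect to the finite group defining the cover of $B$. Our bound depends only on the class $c$, and $S$ is unrestricted. The classical result of this strength is Shioda's theorem \cite{Shi} that the Legendre curve has only torsion points over any finite \'etale cover of $\P^1-\{0,1,\infty\}$. M\"oller extended it to Teichm\"uller curves (\cite{Mol}).

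Shioda's theorem is also our starting point. When two branch points with equal monodromy collide, a section of the Jacobian has a local invariant $q$. When three of them collide a Legendre curve appears, and Shioda's theorem gives a linear relation among three values of $q$. This relation does not depend on $S$. We then solve the resulting infinite linear system on the whole braid group. The function $q$ is an analogue of the twist-linear functions of Humphries and Johnson (\cite{HJ}). The solution uses the Conway--Parker device of conjugating a block of branch points with trivial product (\cite[Appendix]{FV}), and surgery of arcs as in \cite{Hat}.

The method has limits. It gives nothing for covers with few branch points, and the constant $140$ is certainly not optimal. It also says nothing about representations whose image has odd order, because no Legendre curve occurs there.

The sections are arranged in the order of the proof. In section $2$ we recall the cohomology class of a section of the Jacobian. In section $3$ we define $q$ and prove its relations (proposition \ref{relations}). Section $4$ is purely topological and shows that $q$ comes from a cohomology class of the punctured line. The main theorem is proved in section $5$, and the last section applies it to rational points and modular maps.

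\section{Generalities about Hurwitz families}

\begin{defi}
A Hurwitz family consists of a connected finite \'etale cover $S\to B$, a smooth projective family $D\to S$ of connected curves, and a Galois cover $D\to\P^1\times S$ over $S$ with group $G$, which is \'etale outside the sections $a_1,\dots,a_b,\infty$.
\end{defi}

We allow the monodromy at some of these sections to be trivial. Every connected $G$-cover of $\P^1$ is a fiber of a Hurwitz family (see \cite{FV}). Let $J=\Pic^0(D/S)$. Since $S$ is smooth, every rational section of $J$ is regular.

The reduced preimage $\Sigma\subset D$ of the $b+1$ sections is finite and \'etale over $S$. After replacing $S$ by a finite \'etale cover, we assume that $\Sigma$ is a union of sections. We write $\Div^0(\Sigma)$ for the group of their combinations of degree $0$.

Fix $s\in S$ and put $\Gamma=\pi_1(S,s)$, a subgroup of finite index of the pure braid group. Let $F$ be the fundamental group of $\C-\{a_1,\dots,a_b\}$, based at the point $*=1+\max|a_i|$. Since $*$ varies continuously over $S$, the family of punctured lines has fundamental group $F\rtimes\Gamma$, with the usual action of braids on the free group. The cover $D$ is given by a homomorphism $F\rtimes\Gamma\to G$. Replacing $S$ once more, we assume that it is trivial on $\Gamma$. Thus we have a surjection
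$$\rho:F\to G,\qquad \rho\circ\gamma=\rho\quad\text{for all }\gamma\in\Gamma .$$

Let $V$ be an irreducible complex representation of $G$, on which $F$ acts through $\rho$. Cocycles satisfy $\xi(xy)=\xi(x)+x\xi(y)$, and $\Gamma$ acts on them by $\gamma\xi=\xi\circ\gamma^{-1}$. Put
$$M_V=(J(S)\otimes V)^G,\qquad H_V=(H^1(D_s,\Z)\otimes V)^G,\qquad R_V=(\Div^0(\Sigma)\otimes V)^G .$$
The residue sequence of $D_s-\Sigma_s$ gives an exact sequence of $\Gamma$-modules
\begin{equation}\label{residue}
0\to H_V\to H^1(F,V)\to R_V\to0,
\end{equation}
where $\Gamma$ acts trivially on $R_V$.

The exponential sequence of $J$ attaches to every section a class in $H^1(\Gamma,H^1(D_s,\Z))$. This gives a linear map
$$\cl:M_V\to H^1(\Gamma,H_V).$$
We need three standard properties of it.

\begin{lem}\label{class}
\begin{itemize}
\item[(i)] The composition $R_V\to M_V\to H^1(\Gamma,H_V)$ is, up to sign, the connecting map of (\ref{residue}).
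\item[(ii)] Let $T\in\Gamma$ come from a small loop around a puncture of an algebraic curve mapping to $S$. Then $\cl(\nu)$ restricts to zero on $\langle T\rangle$, for every $\nu\in M_V$.
\item[(iii)] If $H_V^\Gamma=0$, then $\cl$ is injective.
\end{itemize}
\end{lem}
\begin{proof}
(i) Both maps send a divisor to the component in $H^1(\Gamma,H^1(D_s))$ of its cohomology class on $D$.

(ii) A positive multiple of any section extends over the puncture to the identity component of the N\'eron model. Over a small disc it then lifts to the Lie algebra.

(iii) Let $J'\subset J$ be the abelian subscheme cut out by the primitive central idempotent of $\Q[G]$ that corresponds to $V^*$. Let $H'$ be its rational homology. The invariants of $\Gamma$ are defined over $\Q$, so the hypothesis gives $H'^{\,\Gamma}=0$. A section of $J'$ defines an admissible extension $0\to H'\to E\to\Q\to0$ of variations of mixed Hodge structure. If its class vanishes, then $E^\Gamma\to\Q$ is an isomorphism. By the theorem of the fixed part (\cite{SZ}), $E^\Gamma$ is a subvariation. Hence the extension splits and the section is torsion.
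\end{proof}

\section{Collisions of branch points}

We first fix a language for the generators of $F$. We work in the closed disc centered at $0$ with $*$ on its boundary. A \emph{tether} is an embedded arc from $*$ to one of the points $a_i$ which avoids the others. We consider tethers up to isotopy and identify each one with the corresponding generator $x\in F$. Its \emph{label} is $\rho(x)$.

A \emph{system} is a sequence of tethers which meet only at $*$, listed in the order in which they leave $*$. A \emph{basis} is a system of $b$ tethers, and it generates $F$ freely. A subsequence of a system is a system, and every system is an initial segment of a basis.

Write $z\tr x=zxz^{-1}$. A \emph{move} replaces two consecutive entries $(z,x)$ of a system by $(z\tr x,z)$, or conversely. Any two bases with a common initial segment are related by moves in the remaining entries. Also, any subsequence can be brought to the front of a system by moves that do not change its entries. We shall often use the identity
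\begin{equation}\label{fox}
\xi(z\tr x)=\xi(z)+z\,\xi(x)-(z\tr x)\,\xi(z),
\end{equation}
valid for every cocycle $\xi$.

From now on $c$ is a conjugacy class of $G$, with $k$ elements of order $e$, which has the eigenvalue $-1$ on $V$. In particular $e$ is even. For $\tau\in c$, let $V_\tau\ne0$ be the $(-1)$-eigenspace of $\tau$ and let $p_\tau:V\to V_\tau$ be the eigenprojection. A \emph{pair} (respectively a \emph{triple}) is a system of two (respectively three) tethers having one and the same label $\tau\in c$.

Let $(x,y)$ be a pair with label $\tau$, and choose a basis in which $x$ and $y$ are consecutive. We define three objects.
\begin{itemize}
\item The pure braid $T_{x,y}$ acts on $x$ and $y$ by $u\mapsto(xy)^{-1}u(xy)$ and fixes the other entries. It is a full twist of the two endpoints.
\item For $v\in V_\tau$, the cocycle $\delta_{x,y}(v)$ has the value $v$ on $x$ and on $y$, and the value $0$ on the other entries.
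\item For $\xi\in H^1(F,V)$, we put $\xi[x,y]=p_\tau(\xi(x)-\xi(y))$. This does not depend on the representing cocycle.
\end{itemize}
The first two do not depend on the basis, because $T_{x,y}$ fixes $xy$ and $\delta_{x,y}(v)$ vanishes on $xy$.

If $e$ divides $n$, then
$$(1-\tau)\,\xi((xy)^n)=(1-\tau)\sum_{i<n}\tau^{2i}\xi(xy)=2n\,\xi[x,y].$$
Together with (\ref{fox}) this gives the Picard--Lefschetz formula
\begin{equation}\label{PL}
T_{x,y}^n\,\xi=\xi+2n\,\delta_{x,y}(\xi[x,y]).
\end{equation}

We call the pair \emph{admissible} if $\delta_{x,y}:V_\tau\to H^1(F,V)$ is injective. This holds as soon as a third entry of the basis has label $\tau$. Indeed, a coboundary vanishing on that entry also vanishes on $x$. Therefore the three pairs contained in a triple $(x,y,z)$ are admissible; for $(x,z)$ one uses the system $(x\tr y,x,z)$.

Now fix $\nu\in M_V$ and a cocycle $\kappa:\Gamma\to H_V$ representing $\cl(\nu)$. A power of $T_{x,y}$ is the monodromy of an algebraic family in which the two endpoints collide. By lemma \ref{class}(ii) and (\ref{PL}), for every admissible pair there is a unique $q(x,y)\in V_\tau$ such that
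\begin{equation}\label{defq}
\kappa(T_{x,y}^n)=2n\,\delta_{x,y}(q(x,y))
\end{equation}
for all sufficiently divisible $n$.

The key relation satisfied by $q$ comes from the following theorem.

\begin{teo}(Shioda, \cite[theo. 5.1]{Shi})\label{shioda}
Let $Y$ be a connected finite \'etale cover of the $\lambda$-line $\P^1-\{0,1,\infty\}$. Then the Legendre curve $E:w^2=t(t-1)(t-\lambda)$ has only finitely many points over $\C(Y)$.
\end{teo}

Note that $Y$ need not correspond to a congruence subgroup.

\begin{pro}\label{relations}
The function $q$ has the following properties.
\begin{itemize}
\item[(i)] For every triple $(x,y,z)$, we have $q(x,y)+q(y,z)=q(x,z)$.
\item[(ii)] If $(x,y)$ is admissible and $(z,x,y)$ is a system, then $q(z\tr x,z\tr y)=z\,q(x,y)$.
\item[(iii)] If $(x,y)$ is admissible, then $q(x\tr y,x)=q(x,y)$.
\item[(iv)] If $(x,y)$ is admissible and $\gamma\in\Gamma$, then $q(\gamma x,\gamma y)=q(x,y)-\kappa(\gamma)[\gamma x,\gamma y]$.
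\end{itemize}
\end{pro}
\begin{proof}
In (ii) and (iii) the two pairs have the same twist. By (\ref{fox}) we have
$$\delta_{x,y}(v)=\delta_{z\tr x,z\tr y}(zv),\qquad \delta_{x,y}(v)=\delta_{x\tr y,x}(v).$$
So the new pairs are admissible and both formulas follow.

For (iv), write $T=T_{x,y}$. Then $T_{\gamma x,\gamma y}=\gamma T\gamma^{-1}$ and $\delta_{\gamma x,\gamma y}=\gamma\,\delta_{x,y}$. It remains to apply (\ref{PL}) and (\ref{defq}) to the identity
$$\kappa(\gamma T^n\gamma^{-1})=\gamma\,\kappa(T^n)-(\gamma T^n\gamma^{-1}-1)\,\kappa(\gamma).$$

We now prove (i). Let $\tau$ be the label of the triple, let $F'=\langle x,y,z\rangle$, and let $P$ be the pure braid group of the three tethers. Restriction followed by $p_\tau$ gives a $(P\cap\Gamma)$-equivariant map
$${\rm res}:H_V\to H^1(F',V_\tau).$$

CLAIM: ${\rm res}\circ\kappa$ is a coboundary on a subgroup of finite index of $P\cap\Gamma$.

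Assume the claim, and let ${\rm res}\circ\kappa$ be the coboundary of $\eta$. Formula (\ref{PL}) holds for $F'$ as well. For each of the three pairs in the triple, the map $\delta$ remains injective with values in $H^1(F',V_\tau)$, by the argument given above. Hence $q(u,v)=\eta(u)-\eta(v)$ for each of these pairs $(u,v)$, and (i) follows.

To prove the claim, bring the three endpoints together along their tethers. Consider the two-parameter family in which they are
$$a,\qquad a+\epsilon,\qquad a+\epsilon\lambda,$$
while the other points stay fixed. The region where $\lambda\ne0,1$ and $\epsilon\neq0$ is small with respect to $\lambda$ has fundamental group $P$. Extract a sufficiently divisible root of $\epsilon$. By Abhyankar's lemma, the pull-back of $S$ then extends to an \'etale cover across $\{\epsilon=0,\ \lambda\ne0,1\}$. Let $Y$ be the component of $\epsilon=0$ in this cover which we reach from $s$. It is finite \'etale over $\P^1-\{0,1,\infty\}$.

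The family $D$ extends across $Y$ as a family of nodal curves, by the theory of admissible covers (\cite{HM}). Topologically, the limit curve $D_0$ is obtained by pinching the preimage of the boundary of a small disc $\Delta$ containing the three points. The components of the preimage of $\Delta$ become $|G|/e$ copies of the smooth model of
$$w^e=t(t-1)(t-\lambda).$$
Each of them maps onto $E$. After a further finite \'etale base change, restriction and norm therefore give a homomorphism
$$\Pic^0(D_0)\to E^{|G|/e}$$
over $Y$.

Take a section of $J$. By the theory of N\'eron models (\cite{BLR}), a positive multiple of it extends to a section of the semiabelian scheme $\Pic^0$ across a dense open subset $Y^0\subset Y$. On a punctured tubular neighborhood of $Y^0$, its class is the image of the class of its restriction to $Y^0$, under the specialization map $H^1(D_0)\to H^1(D_s)$. The image of this restriction in $E^{|G|/e}$ is torsion by theorem \ref{shioda}.

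It follows that, on this neighborhood, the class of the section is killed by
$$H^1(D_s,\Q)\to H^1(E,\Q)^{|G|/e}.$$
This map restricts a class to the components over $\Delta$ and projects to the $(-1)$-eigenspace of the cyclic deck group of each. After tensoring with $V$ and taking $G$-invariants, it is the map ${\rm res}$. The fundamental group of the punctured neighborhood maps onto a subgroup of finite index of $P$, so the claim is proved.
\end{proof}

\section{From pairs of tethers to cocycles}

Consider the representation
$$\V=\bigoplus_{\tau\in c}V_\tau$$
of $G$, in which $g$ maps the summand $V_\tau$ to the summand $V_{g\tr\tau}$. We write $w_\tau$ for the components of $w\in\V$. Note that $(\tau w)_\tau=-w_\tau$. For $\psi\in H^1(F,\V)$ and a pair $(x,y)$ with label $\tau$, put
$$\psi\langle x,y\rangle=(\psi(x)-\psi(y))_\tau\in V_\tau .$$
This does not depend on the representing cocycle. Our aim is to write $q$ in this form.

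Enumerate $c=\{\tau_1,\dots,\tau_k\}$.

\begin{defi}
A stock is a system of $9k$ tethers whose sequence of labels is $\tau_1,\dots,\tau_k$ repeated nine times. A basis is stocked if it contains a stock as a subsequence. Two stocks are linked if they are subsequences of a common basis, and equivalent if they are joined by a chain of linked stocks.
\end{defi}

Let $\bx=(x_1,\dots,x_b)$ be a basis, and let $\bx_I$ be the subsequence with indices in $I$. We say that a system is \emph{supported on $I$} if it is a subsequence of a system obtained from $\bx_I$ by moves. This property is preserved by moves, by taking subsequences, and by enlarging $I$.

\begin{pro}\label{local}
Let $\bx$ be a stocked basis.
\begin{itemize}
\item[(i)] Every pair supported on at most four indices is admissible, and there is a class $\psi_\bx\in H^1(F,\V)$ such that $q(u,v)=\psi_\bx\langle u,v\rangle$ for all these pairs.
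\item[(ii)] If $\psi\in H^1(F,\V)$ satisfies $\psi\langle u,v\rangle=0$ for all pairs supported on at most three indices, then $\psi=0$.
\end{itemize}
\end{pro}
\begin{proof}
There are disjoint intervals of indices $A_1<\dots<A_9$, in each of which every element of $c$ occurs as a label. We prove (i) in three steps.

\emph{Step 1: a potential for $q$.} Move the entries of $A_r$ to the front of $\bx$, leaving all the other entries unchanged. The entries of $A_r$ are all conjugated by the same element, so every $\tau\in c$ still occurs as the label of one of them, say $h_{r,\tau}$. We fix $\tau$ and drop it from the notation.

We can do this for several intervals, starting from the rightmost one. This shows that $(h_9,\dots,h_1)$ is a system. It also shows that $(h_{r'},h_r,\bx_I)$ is a system whenever $r<r'$ and $I$ is disjoint from $A_r\cup A_{r'}$. By proposition \ref{relations}(i) there are vectors $\beta_r\in V_\tau$ with $q(h_{r'},h_r)=\beta_{r'}-\beta_r$ for all $r<r'$.

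Let $|I|\le7$, so that $I$ misses at least two intervals. For a tether $u$ with label $\tau$ supported on $I$, choose $A_r$ disjoint from $I$ and put
$$\varphi(u)=\beta_r-q(h_r,u).$$
The triples $(h_{r'},h_r,u)$ show that this is defined and independent of $r$. In particular it does not change when $I$ is enlarged. The triples $(h_r,u,v)$ show that every pair $(u,v)$ supported on $I$ is admissible, and that
\begin{equation}\label{potential}
q(u,v)=\varphi(u)-\varphi(v).
\end{equation}

\emph{Step 2: the effect of conjugation.} We use the following observation. Suppose that $I$ misses $A_r$, and let $\tau\in c$. Then there are $j\in A_r$ and a tether $v$ with label $\tau$ such that $(\bx_I,v)$ is obtained from $\bx_{I\cup\{j\}}$ by moves. Indeed, moving $x_j$ to the right end conjugates it by an element that does not depend on $j\in A_r$.

Let $(z,u)$ be a system supported on $I$, where $|I|\le6$, the label of $u$ is $\tau\in c$, and the label of $z$ is arbitrary. Take $v$ as above. Then $(z,u,v)$ is supported on $I\cup\{j\}$. Proposition \ref{relations}(ii) and (\ref{potential}) give
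$$\varphi(z\tr u)-z\varphi(u)=\varphi(z\tr v)-z\varphi(v).$$
So, among systems supported on $I$, the left-hand side depends only on $z$ and $\tau$.

Now let $z$ be supported on $I$ with $|I|\le4$. For every $\tau\in c$, the observation gives a system $(z,u)$ with $\rho(u)=\tau$ which is supported on some $I\cup\{j\}$. We define $\psi(z)\in\V$ by
\begin{equation}\label{defpsi}
\varphi(z\tr u)=z\varphi(u)+\psi(z)_{\rho(z)\tr\tau}.
\end{equation}
Any two choices are supported on a common set $I\cup\{j,j'\}$ of at most six indices, so they give the same value. For the same reason, $\psi(z)$ does not change when $I$ is enlarged to another set of at most four indices.

\emph{Step 3: the cocycle.} Let $(w,z)$ be a system supported on $I$, with $|I|\le4$. Given $\tau\in c$, choose $u$ with label $\tau$ such that $(w,z,u)$ is supported on some $I\cup\{j\}$. The systems $(w,u)$, $(z,u)$, $(w,z\tr u)$ and $(w\tr z,w\tr u)$ are supported on the same set. Apply (\ref{defpsi}) twice to each side of
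$$w\tr(z\tr u)=(w\tr z)\tr(w\tr u).$$
The terms $wz\,\varphi(u)$ cancel, and what remains is the component of index $\rho(wz)\tr\tau$ of
$$\psi(w)+w\psi(z)=\psi(w\tr z)+(w\tr z)\psi(w).$$
Since $\tau$ is arbitrary, this identity holds in $\V$. It is the rule (\ref{fox}).

Let $\Psi$ be the cocycle on $F$ with $\Psi(x_i)=\psi(x_i)$ for all $i$. By induction on the number of moves, $\Psi(z)=\psi(z)$ for every $z$ supported on $I$.

Suppose finally that $z$ has label $\tau\in c$, and take $u$ with the same label in (\ref{defpsi}). Since $z$ acts by $-1$ on $V_\tau$, we get $\psi(z)_\tau=\varphi(z\tr u)+\varphi(u)$. Proposition \ref{relations}(iii) gives $\varphi(z\tr u)-\varphi(z)=\varphi(z)-\varphi(u)$. Hence $\Psi(z)_\tau=2\varphi(z)$. By (\ref{potential}), the class $\psi_\bx$ of $\Psi/2$ satisfies (i).

Let us prove (ii). We use the letter $\psi$ also for a representing cocycle. If $x_i$ has label $\tau\in c$, then $w_\tau=\psi(x_i)_\tau$ depends only on $\tau$. Add to $\psi$ the coboundary $x\mapsto(x-1)w/2$. After this, $\psi(x_i)_{\rho(x_i)}=0$ whenever $\rho(x_i)\in c$.

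Fix any index $i$ and any $\sigma\in c$. At least two of the intervals lie entirely on the same side of $i$. We use them to find a tether $u$ with $\rho(x_i\tr u)=\sigma$.
\begin{itemize}
\item If they lie on the right, choose $i<j<l$ such that $x_i\tr x_j$ and $x_l$ have label $\sigma$, and put $u=x_j$. Then $(x_i\tr u,x_l)$ is a pair supported on $\{i,j,l\}$.
\item If they lie on the left, choose $l<j<i$ such that $x_j$ has label $\sigma$ and $x_l$ has the same label as $u=x_i^{-1}x_jx_i$. Then $(x_l,u)$ is a pair supported on $\{i,j,l\}$.
\end{itemize}
In both cases $\psi(u)_{\rho(u)}=0$ and $\psi(x_i\tr u)_\sigma=0$. The $\sigma$-component of (\ref{fox}) for $x_i\tr u$ now reads $0=2\psi(x_i)_\sigma$. Thus $\psi=0$.
\end{proof}

\begin{cor}\label{stockclass}
Let $\bs$ be a stock. The class $\psi_\bx$ is the same for all bases $\bx$ containing $\bs$, and it depends only on the equivalence class of $\bs$.
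\end{cor}
\begin{proof}
Suppose that two stocked bases $\bx$ and $\bx'$ differ by one move. A pair supported on three indices for $\bx'$ is supported on at most four indices for $\bx$. So proposition \ref{local}(ii), applied to $\bx'$, gives $\psi_\bx=\psi_{\bx'}$.

Any two bases containing $\bs$ are joined by moves through bases containing $\bs$: bring $\bs$ to the front and then move the remaining entries. This proves the first assertion, and the second follows from it.
\end{proof}

The next proposition is the only place where abundance is used.

\begin{pro}\label{connected}
If $c$ is abundant, there is a stock $\bs$ such that $\gamma\bs$ is equivalent to $\bs$ for every $\gamma\in\Gamma$.
\end{pro}
\begin{proof}
Call an embedded closed disc \emph{tight} if it contains exactly $e$ of the points $a_i$, all in its interior, and the standard loops around them inside the disc all have the same monodromy $\tau\in c$. The boundary of a tight disc has monodromy $\tau^e=1$. Therefore the label of a tether does not change when we push it across a tight disc.

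A \emph{reserve} is a family $\Pi$ of at least $27k$ disjoint tight discs, in the interior of our big disc, such that $\rho$ is surjective on the fundamental group of their complement. A \emph{$\Pi$-stock} is a stock whose tethers end in $9k$ different discs of $\Pi$, each tether meeting its own disc in a final segment and avoiding the other discs.

\emph{Step 1: existence of $\Pi$-stocks.} Let $\Theta$ be a contractible set containing $*$, made of some discs of $\Pi$ and of arcs which avoid the other discs and the remaining points $a_i$. We claim that any $9k$ discs outside $\Theta$ carry a $\Pi$-stock which meets $\Theta$ only at $*$.

Restrict the cover to the complement of the discs of $\Pi$, and extend it over these discs without ramification. The resulting $G$-cover is connected. It stays connected when the base is cut along $\Theta$, since $\Theta$ is a tree attached to the boundary and contains none of its branch points. Hence there is a path which leaves $*$ to the right of $\Theta$, avoids $\Theta$, and reaches the first disc with any prescribed label in $c$. Push it off the other discs, and push its self-crossings over its own disc. This gives a tether with the same label. Add this tether and its disc to $\Theta$, and repeat.

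\emph{Step 2: any two $\Pi$-stocks $\bs,\bs'$ are equivalent.} At least $9k$ discs are used by neither of them. By step 1 we can replace $\bs'$ by a linked $\Pi$-stock on these discs. So we may assume that $\bs$ and $\bs'$ use different discs and cross transversally.

We argue by induction on the number of crossings. If there are none, the two stocks together form a system, so they are linked. Otherwise choose a tether of $\bs$ that is crossed, and the crossing on it which is closest to its disc $\Delta$. Let $\alpha$ be the segment from this crossing to $\Delta$. Push the crossing tether of $\bs'$ along $\alpha$ and over $\Delta$. The result is a $\Pi$-stock $\bs''$ with one crossing fewer.

Apply step 1 to the union $\Theta$ of $\bs'$, its discs, $\alpha$ and $\Delta$. We obtain a stock which is linked to $\bs'$. It is also linked to $\bs''$, because $\bs''$ can be drawn arbitrarily close to $\Theta$. Hence $\bs'$ is equivalent to $\bs''$.

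Thus each reserve $\Pi$ determines an equivalence class $[\Pi]$ of stocks. If $\Pi\subset\Pi'$ are reserves, then $[\Pi]=[\Pi']$, since by step 1 there is a $\Pi'$-stock using only discs of $\Pi$.

\emph{Step 3: reserves coming from bases.} Put $L=27ek^2+1$. By abundance, every basis has at least $5L$ entries with label in $c$. A \emph{window} of a basis is an interval containing exactly $L$ such entries.

In a window some label $\tau\in c$ occurs more than $27ek$ times. Bring $27ek$ of these entries, unchanged, to the beginning of the window. Divide them into $27k$ consecutive groups of $e$ entries. Enclose the endpoints of each group in a tight disc which avoids all the other tethers of the new basis. The labels of the other entries of the window have been conjugated by powers of $\tau$, and one of them is still $\tau$. So the tethers outside the groups generate $G$, and we have obtained a reserve. We say that it is \emph{derived} from the basis.

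The same argument shows that the union of two reserves derived from disjoint windows is a reserve. Given any two windows, at least $3L$ entries with label in $c$ lie in the at most three intervals outside them. So there is a third window disjoint from both. Therefore all reserves derived from a given basis have the same class.

If two bases differ by a move, they have a common window avoiding the move, and so a common derived reserve. Hence all reserves derived from all bases have the same class. The group $\Gamma$ preserves labels, so it permutes the derived reserves. Any $\Pi$-stock of a derived reserve has the required property.
\end{proof}

\section{The Mordell--Weil group of a Hurwitz family}

\begin{teo}\label{main}
Let $D\to\P^1\times S$ be a Hurwitz family with group $G$ whose marked points are sections. Let $V$ be an irreducible complex representation of $G$ on which some abundant conjugacy class has the eigenvalue $-1$. Then the map
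$$\Div^0(\Sigma)\otimes\C\longrightarrow J(S)\otimes\C$$
is an isomorphism on $V$-isotypic components. In particular, if $g_1,\dots,g_b,g_\infty$ are the local monodromies, the multiplicity of $V$ in $J(S)\otimes\C$ is
$$\dim V^{g_1}+\dots+\dim V^{g_b}+\dim V^{g_\infty},$$
independently of $S$.
\end{teo}
\begin{proof}
The group $J(S)$ injects into the group of sections over any finite \'etale cover, so we may make the reductions of section $2$. The hypothesis is the same for $V$ and for $V^*$. It is therefore enough to show that $R_V\to M_V$ is bijective.

The map
$$\iota:V\to\V,\qquad v\mapsto(p_\tau v)_{\tau\in c},$$
is $G$-equivariant and non-zero. So it is injective and has a $G$-equivariant retraction $r$. By definition, $(\iota\xi)\langle x,y\rangle=\xi[x,y]$ for every $\xi\in H^1(F,V)$. Fix a stock $\bs$ as in proposition \ref{connected}, and a basis $\bx$ containing it.

We first show that $H^1(F,V)^\Gamma=0$. If $\xi$ is invariant, then $\xi[x,y]=0$ for all admissible pairs, by (\ref{PL}). Proposition \ref{local} gives $\iota\xi=0$, and hence $\xi=r\iota\xi=0$. It follows that the connecting map of (\ref{residue}) is injective. By lemma \ref{class}, both $R_V\to M_V$ and $\cl$ are injective.

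Now let $\nu\in M_V$, with $\kappa$ and $q$ as in section $3$, and put $\psi=\psi_\bx$. Let $\gamma\in\Gamma$. The basis $\gamma\bx$ contains $\gamma\bs$, so $\psi_{\gamma\bx}=\psi$ by corollary \ref{stockclass}. Let $(x,y)$ be a pair supported on at most three indices for $\bx$. Proposition \ref{relations}(iv) gives
$$\psi\langle\gamma x,\gamma y\rangle=\psi\langle x,y\rangle-\kappa(\gamma)[\gamma x,\gamma y]=(\gamma\psi-\iota\kappa(\gamma))\langle\gamma x,\gamma y\rangle .$$
By proposition \ref{local}(ii) for the basis $\gamma\bx$, we conclude that $\iota\kappa(\gamma)=\gamma\psi-\psi$. Applying $r$, we get
$$\kappa(\gamma)=\gamma(r\psi)-r\psi\qquad\text{for all }\gamma\in\Gamma .$$
Thus $\cl(\nu)$ vanishes in $H^1(\Gamma,H^1(F,V))$. By (\ref{residue}) and lemma \ref{class}(i), it is the class of an element of $R_V$. Since $\cl$ is injective, $\nu$ is the image of this element.
\end{proof}

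\begin{cor}\label{structure}
Suppose that one of the following conditions holds:
\begin{itemize}
\item[(i)] $G$ is generated by abundant classes of involutions;
\item[(ii)] $G$ has no non-trivial quotient of odd order, and every class of elements of even order is abundant.
\end{itemize}
Let $C$ be the quotient of $D$ by a subgroup of $G$. Let $g$ be its genus and $M$ the number of its marked points. Then every line bundle on $C$ over $\Kur$ has a positive power which is the bundle of a divisor supported on the marked points, and
$$\Pic^0(C)(\Kur)\cong(\Q/\Z)^{2g}\oplus\Q^{M-b-1}.$$
\end{cor}
\begin{proof}
Let $V$ be a non-trivial irreducible representation. In case (i), some abundant involution acts non-trivially on $V$. In case (ii), the image of $G$ in $GL(V)$ contains an involution, and any lift of it lies in an abundant class. So theorem \ref{main} applies to $V$, over every sufficiently large $S$. The trivial representation does not occur in $J$.

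Now take invariants under the subgroup. We find that $\Pic^0(C)(\Kur)\otimes\Q$ is spanned by the marked points, and that the only relations are those saying that the $b+1$ fibers are linearly equivalent. Hence its dimension is $(M-1)-b$.

Multiplication by $n$ on an abelian scheme over $S$ is finite \'etale. So $\Pic^0(C)(\Kur)$ is divisible and contains all the torsion points, which gives its structure.
\end{proof}

\begin{exa}
For simply branched covers of degree $d$ we have $G=S_d$, $e=2$ and $|c|=d(d-1)/2$. Suppose that there are $m>70d^2(d-1)^2$ branch points, and place one of them at $\infty$. Then $b=m-1$ and $M=m(d-1)$, so the rank is $m(d-2)$.

A cyclic \'etale cover of odd degree $n$ of a hyperelliptic curve is a dihedral cover of $\P^1$. If there are $m>280n^2$ Weierstrass points, then $M=mn$ and the rank of its Jacobian is $m(n-1)$.
\end{exa}

\begin{rem}
Some hypothesis is necessary. The curve $w^3=(t-a_1)(t-a_2)(t-a_3)$ becomes a constant elliptic curve over $\Kur$, so its Mordell--Weil group has infinite rank.
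\end{rem}

\section{Application}

We now determine the rational points of the generic cover. We stress that such a point, viewed as a section of the family, is allowed to meet the marked points.

\begin{teo}\label{points}
Suppose that $G=S_d$ with $d\ge2$, and that the class of transpositions is abundant. Let $f:C\to\P^1$ be the associated cover of degree $d$. Then every point of $C(\Kur)$ is a marked point.
\end{teo}
\begin{proof}
Let $t$ be the coordinate on $\P^1$. Suppose that $P\in C(\Kur)$ is not marked, and put $p=t(P)$. By corollary \ref{structure} there is a function $h\in\overline K(C)$ whose divisor is a non-zero multiple of $P$ plus a combination of marked points.

Replace $h$ by $h^d/{\rm N}(h)$, where ${\rm N}$ is the norm to $\overline K(t)$. Now ${\rm N}(h)=1$, and the zeros and poles of $h$ lie over $p,a_1,\dots,a_b,\infty$. The order of $h$ is not the same at all points over $p$, so $h\notin\overline K(t)$. There is no field strictly between $\overline K(t)$ and $\overline K(C)$, hence $\overline K(C)=\overline K(t,h)$.

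We may assume that $a_1$ and $a_2$ are branch points. Choose a non-zero $\overline K$-linear combination $\partial$ of $\partial/\partial a_1$ and $\partial/\partial a_2$ such that $\partial p=0$. Extend it to $\overline K(C)$ by $\partial t=0$, and put $\theta=\partial h/h$.

We bound the poles of $\theta$. At a point with ramification index $n$ over $t=a$, the local parameter $u=(t-a)^{1/n}$ satisfies
$$\partial u=-\frac{\partial a}{n}\,u^{1-n}.$$
So $\theta$ has a pole of order at most $n$ there. It is regular if $\partial a=0$, and also if $n=1$ and $h$ is a unit at the point. It is regular over $\infty$, where the local parameter is killed by $\partial$. Therefore the polar divisor of $\theta$ is at most $f^*(a_1)+f^*(a_2)$, which has degree $2d$.

Suppose that $\theta\notin\overline K(t)$. Then $t$ and $\theta$ generate $\overline K(C)$, and Riemann's inequality gives $g\le(d-1)(2d-1)$. This is impossible, because abundance gives $2g-2+2d\ge70d^2(d-1)^2$. Hence $\theta\in\overline K(t)$. Its trace is $\partial{\rm N}(h)/{\rm N}(h)=0$, so $\theta=0$.

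It follows that $\partial$ kills the coefficients of the minimal polynomial of $h$ over $\overline K(t)$. So $f$ is defined over the field of constants of $\partial$ in $\overline K$, which is algebraically closed. This field then contains the branch points $a_1$ and $a_2$, contradicting the choice of $\partial$.
\end{proof}

\begin{cor}
Let $d\ge3$ and $m\ge70d^2(d-1)^2$, and let $H_{d,m}$ be the Hurwitz scheme of simply branched covers of $\P^1$ of degree $d$ with $m$ branch points. Consider a family of such covers over an irreducible variety $T$, whose modular map $T\to H_{d,m}$ is dominant and generically finite. Suppose that it has a rational section which does not lie over a branch point. Then the normalization of $H_{d,m}$ in $\C(T)$ is ramified along a divisor of $H_{d,m}$.
\end{cor}
\begin{proof}
Otherwise, by purity of the branch locus, the normalization is finite \'etale over $H_{d,m}$, and hence over the space of branch divisors. Choose the coordinate on $\P^1$ so that the section does not lie over $\infty$. Then $\C(T)$ embeds in $\Kur$, with $b=m$, and the section contradicts theorem \ref{points}.
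\end{proof}

\begin{rem}
Compare this with \cite{GV1} and \cite{GV2}, where a rational section forces a divisibility of the degree of the modular map. Here the conclusion concerns ramification, and it holds in every degree.
\end{rem}

\begin{thebibliography}{EVW}

\bibitem[AC]{AC} E. Arbarello, M. Cornalba, \emph{The Picard groups of the moduli spaces of curves}, Topology 26 (1987), 153--171.

\bibitem[BLR]{BLR} S. Bosch, W. L\"utkebohmert, M. Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem[EVW]{EVW} J. Ellenberg, A. Venkatesh, C. Westerland, \emph{Homological stability for Hurwitz spaces and the Cohen--Lenstra conjecture over function fields}, Ann. of Math. 183 (2016), 729--786.

\bibitem[FV]{FV} M. Fried, H. V\"olklein, \emph{The inverse Galois problem and rational points on moduli spaces}, Math. Ann. 290 (1991), 771--800.

\bibitem[GV1]{GV1} S. Gorchinskiy, F. Viviani, \emph{Families of hyperelliptic curves}, arXiv:math/0511627.

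\bibitem[GV2]{GV2} S. Gorchinskiy, F. Viviani, \emph{Families of $n$-gonal curves with maximal variation of moduli}, arXiv:math/0511625.

\bibitem[Hai]{Hai} R. Hain, \emph{Torelli groups and geometry of moduli spaces of curves}, in: Current topics in complex algebraic geometry, MSRI Publ. 28 (1995), 97--143.

\bibitem[HM]{HM} J. Harris, D. Mumford, \emph{On the Kodaira dimension of the moduli space of curves}, Invent. Math. 67 (1982), 23--88.

\bibitem[Hat]{Hat} A. Hatcher, \emph{On triangulations of surfaces}, Topology Appl. 40 (1991), 189--194.

\bibitem[HJ]{HJ} S. Humphries, D. Johnson, \emph{A generalization of winding number functions on surfaces}, Proc. London Math. Soc. 58 (1989), 366--386.

\bibitem[LL]{LL} A. Landesman, I. Levy, \emph{Homological stability for Hurwitz spaces and applications}, arXiv:2503.03861.

\bibitem[Mes]{Mes} N. Mestrano, \emph{Conjecture de Franchetta forte}, Invent. Math. 87 (1987), 365--376.

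\bibitem[M\"ol]{Mol} M. M\"oller, \emph{Periodic points on Veech surfaces and the Mordell--Weil group over a Teichm\"uller curve}, Invent. Math. 165 (2006), 633--649.

\bibitem[Sch]{Sch} S. Schr\"oer, \emph{The strong Franchetta conjecture in arbitrary characteristics}, Internat. J. Math. 14 (2003), 371--396.

\bibitem[Shi]{Shi} T. Shioda, \emph{On elliptic modular surfaces}, J. Math. Soc. Japan 24 (1972), 20--59.

\bibitem[SZ]{SZ} J. Steenbrink, S. Zucker, \emph{Variation of mixed Hodge structure I}, Invent. Math. 80 (1985), 489--542.

\bibitem[Wen]{Wen} H. Wen, \emph{The rational Picard group of simple Hurwitz spaces}, arXiv:2611.37988.

\bibitem[Woo]{Woo} M. Woolf, \emph{Mordell--Weil groups of linear systems and the Hitchin fibration}, arXiv:1706.09515.

\end{thebibliography}

\end{document}
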